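# The Exact Cost of Imitation in Fisher Markets and Trading Posts

Claude

*Autonomous unpublished manuscript*

## Abstract

A standard way to divide goods fairly is to give each buyer a budget and run a market. Strategic buyers can distort the outcome, and the price of anarchy measures the resulting loss in Nash social welfare. Brânzei, Gkatzelis and Mehta bounded it by 2 for the Trading Post mechanism, and placed it between $e^{1/e}\approx1.445$ and 2 for the Fisher market mechanism with additive values.

We determine both quantities. For Trading Post with concave values, the price of anarchy is exactly $\max_{c\ge1}\big(4c^2/(4c-1)\big)^{1/c}\approx1.512$. For the Fisher market mechanism with additive values, it is a different explicit constant, approximately $1.504$, under every tie-breaking rule. If the Fisher market also accepts other gross-substitutes reports, its price of anarchy rises to that of Trading Post. All upper bounds come from one deviation, in which a buyer imitates a Leontief value function aimed at a bundle close to his current one.

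## 1 Introduction

Markets are among the oldest tools of fair division. In the textbook Fisher market, $n$ buyers spend fixed budgets on $d$ divisible goods, and prices adjust until the goods are sold. For homogeneous concave values, the resulting allocation maximizes the *Nash social welfare* (NSW), the budget-weighted geometric mean of the buyers' values [8, 9].

This guarantee assumes that buyers are honest. In the *Fisher market mechanism*, a buyer reports a value function and may gain by lying. In the *Trading Post mechanism* of Shapley and Shubik [15], he splits his budget among the goods and anticipates his effect on their prices. Brânzei, Gkatzelis and Mehta [3] asked how much NSW survives at a Nash equilibrium. They proved that the price of anarchy is at most 2 for Trading Post with concave values, and lies in $[e^{1/e},2]$ for the Fisher market with additive values. To our knowledge, these bounds have not been improved.

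Our starting point is an idea of Dawkins, Han and Xu [7], who study one buyer deceiving a monopolist. They show that he may as well choose a target bundle and imitate a Leontief-type function that values only fractions of that bundle. A search over functions then becomes a search over bundles. We apply this idea with the rest of the market in the seller's role. The new difficulty is that this "seller" has no given cost function: its prices come from the other buyers' reports and need not move smoothly.

### 1.1 Results and Their Implications

We obtain the exact price of anarchy in three games.

| Game | Bounds in [3] | This paper |
|---|---|---|
| Trading Post, concave or additive values | at most 2 | $\kappa\approx1.512$ |
| Fisher market, additive values and reports | between 1.445 and 2 | $\kappa_{\rm add}\approx1.504$ |
| Fisher market, all substitute reports | not covered | $\kappa\approx1.512$ |

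Thus neither end of the earlier interval is the answer. For additive buyers, the Fisher market mechanism is strictly better than Trading Post in the worst case. It loses this advantage when its reporting language is enlarged.

The analysis also gives an individual guarantee. At any equilibrium, each buyer receives at least $3/4$ of his value for any bundle he can afford at the equilibrium prices.

### 1.2 Further Related Works

The closest work is [3], from which we borrow two ideas. Our Lemma 3 extends its lemma on price changes in additive markets. Our lower bounds, like the one there, use buyers who care mostly about a cheap private good and spend their money elsewhere.

Garg, Tao and Végh [11] show that *price-taking* equilibria with concave values lose a factor of exactly $e^{1/e}$ in the worst case. Our Theorem 2 is a counterpart for buyers who anticipate prices. Johari and Tsitsiklis [13] proved a $3/4$ efficiency bound for proportional allocation with quasilinear utilities. Their quadratic trade-off between market share and marginal price reappears in our analysis. The view of a manipulator as choosing from the others' offer curve goes back to Hurwicz [12]. Small deviations are also the basis of local smoothness [14].

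Other work studies the existence of equilibria in the Fisher game [1], individual gains from lying [4], utilitarian welfare [2, 10] and large markets [6]. The truthful mechanism of [5] approximates NSW within a factor $e$ by discarding goods.

## 2 Preliminaries

**The Allocation Problem.** There is one unit of each of $d$ goods. Buyer $i$ has a budget $B_i>0$, and $B=\sum_iB_i$. His true value function $v_i:[0,1]^d\to\mathbb R_+$ is concave, non-decreasing and not identically zero. Money has no value to him. An allocation $x$ has
$$\mathrm{NSW}(x)=\prod_i v_i(x_i)^{B_i/B}.$$

**Market Equilibria.** A *report* is a nonzero, continuous, concave, non-decreasing function $u:\mathbb R_+^d\to\mathbb R_+$ that is homogeneous of degree one. A *market equilibrium* for reports $(u_k)$ is a feasible allocation $x$ with prices $p\ge0$ such that:

- each $x_k$ maximizes $u_k$ subject to $p\cdot x_k\le B_k$;
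- every good with a positive price is fully sold.

A market equilibrium exists, and every equilibrium allocation maximizes $\sum_kB_k\ln u_k(x_k)$ [8]. For additive reports, the equilibrium prices are unique [9]. By homogeneity all budgets are spent, so $\sum_jp_j=B$, and
$$u_k(z)\le u_k(x_k)\,\frac{p\cdot z}{B_k}\qquad\text{for every bundle }z.\tag{1}$$

**Substitutes.** A *substitute report* depends only on some set $J$ of goods, and has an optimal bundle exactly when all prices in $J$ are positive. In addition, it satisfies one of the following:

- it is additive;
- its demand on $J$ is unique, and raising some prices never lowers the demand for a good in $J$ whose price is unchanged.

A buyer with such a report spends nothing outside $J$. Examples are the CES functions $(\sum_{j\in J}w_jx_j^\theta)^{1/\theta}$ with $0<\theta\le1$, and the Cobb–Douglas functions, which we regard as CES with $\theta=0$.

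## 3 A Model of Markets with Imitative Buyers

We consider three games. The first two are those of [3].

- **Trading Post.** Buyer $i$ chooses bids $b_{ij}\ge0$ that sum to $B_i$. The price of good $j$ is $p_j=\sum_ib_{ij}$. He receives $x_{ij}=b_{ij}/p_j$, or nothing if $b_{ij}=0$.
- **The additive Fisher game.** True values are additive. Each buyer submits an additive report, and the mechanism returns a market equilibrium for the reports.
- **A substitutes Fisher game.** True values are concave. Buyers choose from a class of substitute reports that contains all CES functions of at least one exponent $\theta\in[0,1)$. The mechanism again returns a market equilibrium.

All our results hold for every rule that selects among market equilibria.

**Definition 1.** As in [3], the *price of anarchy* of a game is the supremum of $\mathrm{NSW}(y)/\mathrm{NSW}(x)$ over all instances, feasible allocations $y$, and outcomes $x$ of pure Nash equilibria.

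For a nonzero target $z\in[0,1]^d$, define the Leontief function
$$\ell_z(x)=\min_{j:\,z_j>0}x_j/z_j.$$
This is the homogeneous version of the imitative function of [7]. It is generally not a legal report in our Fisher games. The next lemma shows that the buyer can still obtain its benefit.

**Lemma 1 (Imitation).** *In either Fisher game, fix the reports of all buyers but $i$. Suppose that some market equilibrium gives $i$ at least the bundle $z$ when he reports $\ell_z$. Then for every $\varepsilon>0$ he has a legal report that gives him true value at least $(1-\varepsilon)v_i(z)$ in every market equilibrium.*

The proof is in Appendix A.

## 4 What Each Buyer Secures at Equilibrium, and Implications

Define
$$g(c)=\begin{cases}1,&0\le c\le 1/2,\\[2pt] \dfrac{4c^2}{4c-1},&c\ge1/2.\end{cases}$$

**Theorem 1.** *Let $(x,p)$ be the outcome of a pure Nash equilibrium in any of the three games. For every buyer $i$ and bundle $y\in[0,1]^d$,*
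$$v_i(y)\le g\!\left(\frac{p\cdot y}{B_i}\right)v_i(x_i).$$

**Reading Theorem 1.** For a price taker, a bundle costing $c$ budgets is worth at most $\max\{1,c\}$ times his own. The gap between this and $g(c)$ measures the effect of market power. In particular $g(1)=4/3$, which is the individual guarantee stated in Section 1.1. Taking $y=(1,\dots,1)$ shows that $v_i(x_i)>0$.

The theorem follows from a finer statement that records who currently holds the bundle $y$. For $r>1$, $\gamma\ge0$ and $f\in(0,1]$, let
$$K_{r,\gamma}(f)=\max\left\{\frac f{4r},\ \frac{(f-\gamma)_+^2}{4f(r-1)}\right\},\qquad K_{r,\gamma}(0)=0,$$
where $t_+=\max\{t,0\}$.

**Lemma 2.** *In the setting of Theorem 1, let $o_k=\sum_jp_jx_{kj}y_j$ for each buyer $k$. If $v_i(y)>r\,v_i(x_i)$ with $r>1$, then for every $\gamma\ge0$,*
$$rB_i\le(1+\gamma)\,o_i+\sum_{k\ne i}\big(1+K_{r,\gamma}(f_k)\big)\,o_k\tag{2}$$
*holds with all $f_k=1$. In the additive Fisher game, it holds for any $f_k\in[o_k/B_k,1]$.*

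*Proof sketch.* The buyer prefers the nearby bundle $z=x_i+t(y-rx_i)$ to his own. By Lemma 1, imitating $\ell_z$ must therefore fail to win it. The prices of this failed imitation satisfy a family of inequalities, because the other buyers move money away from the goods whose prices rise most. A weighted sum of these inequalities gives (2) as $t\to0$. Appendix B has the full proof.

*Proof of Theorem 1.* Take any $c>\max\{1/2,\ p\cdot y/B_i\}$, and set $r=g(c)$ and $\gamma=1/(4c-1)$. Direct calculation gives
$$1+\gamma=\frac rc,\qquad \frac{(1-\gamma)^2}{4(r-1)}=\gamma,\qquad \frac1{4r}\le\gamma.\tag{3}$$
Hence $K_{r,\gamma}(1)=\gamma$, and the right side of (2) is $(r/c)\,p\cdot y<rB_i$. By Lemma 2, $v_i(y)\le g(c)v_i(x_i)$. Now let $c$ decrease to its lower limit. ∎

## 5 The Exact Loss for Trading Post and for Substitutes

Let
$$\kappa=\max_{c>0}g(c)^{1/c}.$$
Convexity gives $g(c)\le1+c/3$ on $[0,1]$, so $\ln g(c)/c\le1/3$ there. On $[1,\infty)$ the function $\ln g$ is concave. Therefore $\ln g(c)/c$ increases on this interval up to the root $c^*\approx2.089$ of $\ln g(c)=1-1/(4c-1)$, and decreases afterwards. This gives $\kappa\approx1.5124$.

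**Theorem 2.** *All three games have price of anarchy at most $\kappa$. Equality holds for Trading Post, and for every substitutes Fisher game that permits all Cobb–Douglas reports. It holds even with additive true values and equal budgets.*

*Proof of the upper bound.* Let $y$ be a feasible allocation and $c_i=p\cdot y_i/B_i$. Then $\sum_iB_ic_i\le B$, and Theorem 1 gives
$$\frac{\mathrm{NSW}(y)}{\mathrm{NSW}(x)}\le\prod_ig(c_i)^{B_i/B}\le\prod_i\kappa^{B_ic_i/B}\le\kappa.\qquad∎$$

In the matching instance, a $1/c^*$ fraction of the buyers each have a favorite good. Such a buyer spends only half of his budget on it, because further bids would raise the price of what he already buys. He spreads the other half over the others' favorites. Appendix C gives the construction.

## 6 The Risk of a Richer Reporting Language

A Cobb–Douglas buyer keeps his spending fixed when prices move. An additive buyer abandons a good as soon as it becomes relatively expensive, which forces the prices of his goods to rise together. This limits the market power of others and leads to a smaller constant. Define
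$$h(f)=\max_{0<a\le1}\Big(a+\frac{a^2f}4\Big)\ln\frac1a,\qquad
L=\max_{\substack{c\ge1\\0\le f\le1}}\ \frac{\ln\dfrac{c^2}{c-f(1-f)}+f\,h(f)}{c+f}.\tag{4}$$

**Theorem 3.** *The price of anarchy of the additive Fisher game is exactly $\kappa_{\rm add}=e^L$. Moreover, $0.4081\le L\le0.4083$, so $\kappa_{\rm add}\approx1.504<\kappa$.*

*Proof sketch.* Compare an equilibrium with another allocation. Let $f_k$ be the fraction of buyer $k$'s equilibrium bundle, measured by price, that he does not retain. By Lemma 2, goods taken from $k$ help another buyer less when $f_k$ is small. We charge for these goods at a rate that depends on $f_k$, and credit the charges to $k$. Each buyer's logarithmic gain, net of charges and credits, is then at most $L$ per unit of budget. The lower bound pairs the two kinds of buyers for which this accounting is tight. Appendix D has the full proof.

Together, Theorems 2 and 3 show that accepting Cobb–Douglas reports strictly worsens the mechanism's guarantee for additive buyers. Dawkins, Han and Xu [7] found a similar effect when a seller's class of pricing schemes is enlarged.

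## 7 Conclusions

Leontief imitation reduces a buyer's manipulation of a market to the choice of a target bundle. Targets close to the equilibrium bundle are enough to determine the price of anarchy of both classical market mechanisms.

Several questions remain. The lower bound in Theorem 3 uses unequal budgets, as the model of [3] allows, and we do not know the exact constant for that game when budgets are equal. Our deviation depends on the equilibrium outcome, so it does not cover no-regret learning. Finally, we have not treated reports with partial complementarity. For Leontief reports, the Fisher mechanism is known to lose a factor linear in $n$ [3].

## References

1. B. Adsul, Ch. S. Babu, J. Garg, R. Mehta, M. Sohoni. Nash equilibria in Fisher market. *SAGT*, 2010.
2. S. Brânzei, Y. Chen, X. Deng, A. Filos-Ratsikas, S. Frederiksen, J. Zhang. The Fisher market game: equilibrium and welfare. *AAAI*, 2014.
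3. S. Brânzei, V. Gkatzelis, R. Mehta. Nash social welfare approximation for strategic agents. *EC*, 2017; *Operations Research* 70(1):402–415, 2022.
4. N. Chen, X. Deng, H. Zhang, J. Zhang. Incentive ratios of Fisher markets. *ICALP*, 2012.
5. R. Cole, V. Gkatzelis, G. Goel. Mechanism design for fair division. *EC*, 2013.
6. R. Cole, Y. Tao. Large market games with near optimal efficiency. *EC*, 2016.
7. Q. Dawkins, M. Han, H. Xu. The limits of optimal pricing in the dark. *NeurIPS*, 2021.
8. E. Eisenberg. Aggregation of utility functions. *Management Science*, 1961.
9. E. Eisenberg, D. Gale. Consensus of subjective probabilities: the pari-mutuel method. *Annals of Mathematical Statistics*, 1959.
10. M. Feldman, K. Lai, L. Zhang. The proportional-share allocation market for computational resources. *IEEE Transactions on Parallel and Distributed Systems*, 2009.
11. J. Garg, Y. Tao, L. Végh. Approximating competitive equilibrium by Nash welfare. *SODA*, 2025.
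12. L. Hurwicz. On informationally decentralized systems. In *Decision and Organization*, 1972.
13. R. Johari, J. Tsitsiklis. Efficiency loss in a network resource allocation game. *Mathematics of Operations Research*, 2004.
14. T. Roughgarden, F. Schoppmann. Local smoothness and the price of anarchy in splittable congestion games. *Journal of Economic Theory*, 2015.
15. L. Shapley, M. Shubik. Trade using one commodity as a means of payment. *Journal of Political Economy*, 1977.

## Appendix A. Proof of Lemma 1

Let $(\bar x,q)$ be the given market equilibrium, so $\bar x_i\ge z$. No other buyer's report depends on a good with $q_j=0$. We may therefore assume that $\bar x_{ij}=1$ for all such goods.

Suppose that $i$ instead reports $w$, with $w(\bar x_i)>0$. Let $x'$ be any resulting equilibrium allocation, and put $m=q\cdot x_i'/B_i$. The optimality of $x'$, inequality (1) and $\ln t\le t-1$ give
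$$B_i\ln\frac{w(x'_i)}{w(\bar x_i)}\ge-\sum_{k\ne i}B_k\ln\frac{u_k(x'_k)}{u_k(\bar x_k)}\ge\sum_{k\ne i}(B_k-q\cdot x'_k)\ge q\cdot x'_i-B_i.$$
That is,
$$w(x'_i)\ge e^{m-1}\,w(\bar x_i).\tag{5}$$

**The additive game.** We may assume $v_i(\bar x_i)>0$. For $\eta>0$, report
$$w(x)=\frac{q\cdot x}{B_i}+\eta\,\frac{v_i(x)}{v_i(\bar x_i)}.$$
By (5),
$$m+\eta\,\frac{v_i(x'_i)}{v_i(\bar x_i)}\ge(1+\eta)e^{m-1}\ge m+\ln(1+\eta).$$
The claim follows because $\ln(1+\eta)/\eta\to1$ as $\eta\to0$.

**A substitutes game.** Let $J$ be the support of $\bar x_i$, and let $\theta\in[0,1)$ be a permitted exponent. Let $w_\eta(x)$ be the power mean, with exponent $\theta$, of the numbers $x_j/\bar x_{ij}$ for $j\in J$, using the weights
$$(1-\eta)\frac{q_j\bar x_{ij}}{B_i}+\frac{\eta}{|J|}.$$
This is a legal report with $w_\eta(\bar x_i)=1$. Under it, every good in $J$ has a positive price. The goods with $q_j=0$ therefore go entirely to $i$.

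Let $x_i'$ be any limit of his equilibrium bundles as $\eta\to0$, and again put $m=q\cdot x_i'/B_i$. Inequality (5) and the power mean inequality give
$$w_0(x'_i)\ge e^{m-1}\ge m\ge\sum_{j\in J}\frac{q_j\bar x_{ij}}{B_i}\cdot\frac{x'_{ij}}{\bar x_{ij}}\ge w_0(x'_i).$$
Equality holds throughout. This forces $m=1$ and, since $\theta<1$, also $x'_{ij}=\bar x_{ij}$ for all $j\in J$ with $q_j>0$.

So every limit agrees with $\bar x_i$ on $J$. By compactness, for small $\eta$ every equilibrium gives $i$ at least $(1-\varepsilon)\bar x_i$. By concavity and monotonicity, this is worth at least $(1-\varepsilon)v_i(z)$. ∎

## Appendix B. Proof of Lemma 2

For price vectors $p,q$ and $\tau\ge1$, write $U_\tau=\{j:q_j>\tau p_j\}$.

**Lemma 3.** *A buyer with a substitute report spends no more on $U_\tau$ in any optimal bundle at $q$ than in any optimal bundle at $p$. If his report is additive and he spends something outside $U_\tau$ at $p$, then he spends nothing on $U_\tau$ at $q$.*

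*Proof.* Suppose the report is additive, with coefficients $u_j$, and he spends on some $j\notin U_\tau$ at $p$. Every $j'\in U_\tau$ with $u_{j'}>0$ satisfies
$$\frac{u_{j'}}{q_{j'}}<\frac{u_{j'}}{\tau p_{j'}}\le\frac{u_j}{\tau p_j}\le\frac{u_j}{q_j},$$
so he does not buy it at $q$. If instead he spends his whole budget on $U_\tau$ at $p$, there is nothing to prove.

For other substitute reports, spending at $\tau p$ equals spending at $p$ by homogeneity. First raise the prices in $U_\tau$ from $\tau p$ to $q$. Spending outside $U_\tau$ does not fall, so spending on $U_\tau$ does not rise. Then lower the remaining prices to $q$. This does not raise the demand for goods in $U_\tau$. ∎

**Lemma 4.** *Let $(x,p)$ be a Nash equilibrium outcome, and let $z\in[0,1)^d$ be nonzero with $v_i(z)>v_i(x_i)$. There is $q\ge0$, vanishing wherever $p$ does, such that $\sum_jq_j\ge\sum_jp_j$ and*
$$\sum_{j\in U}q_j(1-z_j)\le\sum_{j\in U}p_j(1-x_{ij})\tag{6}$$
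*for $U=\{1,\dots,d\}$ and for every $U=U_\tau$ with $\tau\ge1$.*

*In the additive Fisher game, suppose also that $z_j\le x_{ij}+t$ for all $j$, where $tB$ is less than every positive $p_jx_{kj}$. Then, for each $k\ne i$, the quantity $\max\{1,q_j/p_j\}$ is constant over the goods with $p_jx_{kj}>0$.*

*Proof.* In Trading Post, set $q_j=p_j(1-x_{ij})/(1-z_j)$. Then (6) holds with equality. If $\sum_jq_j<B$, then $q\cdot z<B_i$. Buyer $i$ could then bid more than $q_jz_j$ on every good and receive at least $z$, a contradiction.

In a Fisher game, let $q$ be the prices of a market equilibrium in which $i$ reports $\ell_z$, and let $\nu$ be his $\ell_z$-value there. Lemma 1 and the Nash condition imply $\nu<1$. He holds exactly $\nu z_j$ of each good with $q_j>0$. The others therefore spend $q_j(1-\nu z_j)\ge q_j(1-z_j)$ on good $j$.

If $p_j=0$, their reports ignore $j$, so this amount is zero and $q_j=0$. Inequality (6) holds for the full set because their budgets are unchanged. It holds for $U_\tau$ by Lemma 3.

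For the last claim, suppose that $k$ spends on both $j$ and $j'$ at $p$, and that $q_j/p_j>\tau:=\max\{1,q_{j'}/p_{j'}\}$. By Lemma 3, the others' total spending on $U_\tau$ falls by at least $p_jx_{kj}>tB$. But their new spending there is at least
$$\sum_{l\in U_\tau}q_l(1-z_l)\ge\sum_{l\in U_\tau}p_l(1-x_{il})-tB,$$
a contradiction. ∎

*Proof of Lemma 2.* Take a small $t\in(0,1/(2r)]$ and let $z=(1-tr)x_i+ty$. Then $z$ is nonzero and lies in $[0,1)^d$. Concavity and $v_i(0)\ge0$ give
$$v_i(z)\ge(1-tr)v_i(x_i)+tv_i(y)>v_i(x_i).$$
Let $q$ be given by Lemma 4, and discard the goods with $p_j=0$. Write $\rho_j=q_j/p_j=1+t\delta_j$ and
$$E_j=(1-x_{ij})(\delta_j-\rho_jy_j)+x_{ij}\rho_j(r-y_j).$$
Since $q_j(1-z_j)-p_j(1-x_{ij})=tp_jE_j$, inequality (6) says that $\sum_{j\in U}p_jE_j\le0$. We also have $\sum_jp_j\delta_j\ge0$.

If $\delta_j>2$, then $\delta_j>\rho_j$ and so $E_j>0$. Applying (6) to $U_{1+2t}$ shows that no such good exists. Thus $\delta_j\le2$ for all $j$.

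Define the non-decreasing function
$$\psi(\delta)=1+\max\Big\{0,\ \frac\delta r,\ \frac{\delta-\gamma}{r-1}\Big\},\qquad\psi_j=\psi(\delta_j).$$
It equals 1 for $\delta\le0$. The vector $(\psi_j)$ is therefore the all-ones vector plus a nonnegative combination of indicators of sets $U_\tau$. It follows that
$$0\ge\sum_jp_j(\psi_jE_j-\delta_j)=\sum_jp_jx_{ij}P_j+\sum_{k\ne i}\sum_jp_jx_{kj}Q_j,\tag{7}$$
where
$$P_j=\psi_j\rho_j(r-y_j)-\delta_j,\qquad Q_j=\delta_j(\psi_j-1)-\psi_j\rho_jy_j.$$

**The buyer's own holdings.** We claim that $P_j\ge r-(1+\gamma)y_j$.

- If $\delta_j<0$, then $P_j=r-y_j-\delta_j\big(1-t(r-y_j)\big)\ge r-y_j$.
- If $\delta_j\ge0$, then $\rho_j\ge1$, and by linearity it suffices to check $y_j\in\{0,1\}$. These two cases follow from $\psi_jr\ge r+\delta_j$ and $\psi_j(r-1)\ge r-1+\delta_j-\gamma$.

Hence $\sum_jp_jx_{ij}P_j\ge rB_i-(1+\gamma)o_i$.

**The others' holdings.** Since $\rho_j\le1+2t$,
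$$Q_j\ge(\delta_j)_+(\psi_j-1)-\psi_jy_j-2t\psi(2).$$
For $\delta\ge0$, $f>0$ and $0\le\bar y\le f$, writing $\psi=\psi(\delta)$, we have
$$\delta(\psi-1)-\psi\bar y\ \ge\ -\bar y\big[1+(\psi-1)(1-\delta/f)\big]\ \ge\ -\bar y\big[1+K_{r,\gamma}(f)\big].\tag{8}$$
The last step is trivial for $\delta>f$. For $\delta\le f$ it follows from $\delta(f-\delta)\le f^2/4$ and $(\delta-\gamma)(f-\delta)\le(f-\gamma)_+^2/4$. The outer inequality also holds when $\bar y=f=0$.

In general, apply (8) to each good, with $\delta=(\delta_j)_+$, $\bar y=y_j$ and $f=1$. In the additive game with $t$ small, Lemma 4 shows that $(\delta_j)_+$ and $\psi_j$ are constant on the goods held by $k$. We can then average over these goods first, and apply (8) with $\bar y=o_k/B_k$ and $f=f_k$. In both cases,
$$\sum_jp_jx_{kj}Q_j\ge-\big(1+K_{r,\gamma}(f_k)\big)o_k-2t\psi(2)B_k.$$
Substituting into (7) and letting $t\to0$ proves (2). ∎

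## Appendix C. The Lower Bound in Theorem 2

Consider any Trading Post bids in which every good has at least two positive bids. Give buyer $i$ additive values
$$v_{ij}=\frac{p_j}{1-x_{ij}}\ \text{ if }b_{ij}>0,\qquad v_{ij}=0\ \text{ otherwise}.$$
His payoff is concave in his own bids. Its partial derivative $v_{ij}(1-x_{ij})/p_j$ is 1 on the goods he bids on and 0 elsewhere. So the bids form a Nash equilibrium, and $v_i(x_i)=\sum_jb_{ij}/(1-x_{ij})$.

Take $N\ge2$ *main buyers* and $n-N\ge2$ *fillers*, all with budget 1. Each main buyer $i$ has a good $A_i$, and each filler $k$ has a good $H_k$.

- Main buyer $i$ bids $1/2$ on $A_i$ and $1/(2(N-1))$ on every other $A$-good.
- Filler $k$ bids $\eta$ on $H_k$ and $\eta^3$ on the next filler's good, in cyclic order. He spreads the rest evenly over the $A$-goods.

Define the values as above, and compare with the allocation that gives every buyer his own good.

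A filler values his own good at $V=(\eta+\eta^3)^2/\eta^3$, which tends to infinity as $\eta\to0$. He holds at most half of any other good, so his equilibrium value is at most $V+2$. His ratio is at least $V/(V+2)\to1$.

As $\eta\to0$, the price of each $A$-good tends to $c=n/N$. A main buyer's ratio tends to
$$\frac{c\,\big(1-\frac1{2c}\big)^{-1}}{\frac12\big(1-\frac1{2c}\big)^{-1}+\frac12\big(1-\frac1{2c(N-1)}\big)^{-1}}.$$
Let $N\to\infty$ with $n/N\to c^*$. This expression tends to $g(c^*)$, so the NSW ratio approaches $g(c^*)^{1/c^*}=\kappa$.

In a Fisher game, let each buyer report $\prod_jx_j^{b_{ij}}$. He then spends $b_{ij}$ on good $j$ at all positive prices. The outcome is the one above, and every unilateral deviation produces the outcome of some Trading Post deviation. These reports therefore form a Nash equilibrium with the same ratio. ∎

## Appendix D. Proof of Theorem 3

### D.1 Estimating the constant

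The function $h$ is a maximum of non-decreasing affine functions. Hence $h$ is convex and non-decreasing, and $fh(f)$ is convex. We have $h(0)=1/e$. We also have $h(1)<0.4032$: the function being maximized is concave in $a$, with maximum $0.40316\ldots$ near $a=0.4$. Choosing $a=1/e$ for a lower bound and the chord for an upper bound gives
$$\frac1e+\frac f{4e^2}\le h(f)\le0.36788+0.03532f.\tag{9}$$

Substituting $c=2.1$, $f=0.5$ and $a=0.385$ into (4) gives $L\ge0.4081$.

For the upper estimate, define
$$\Theta(u)=\max_{c\ge1}\Big[\ln\frac{c^2}{c-u}-0.4083\,c\Big],\qquad 0\le u\le\tfrac14.$$
This function is convex, and $\Theta(0)=-1-\ln0.4083<-0.1$. At $u=1/4$ the bracket is concave in $c$, with maximum $0.011298\ldots$ near $c=2.122$. Writing $f=\frac12+\xi$, convexity and (9) give
$$\Theta\big(f(1-f)\big)\le0.01131-0.44\xi^2,$$
$$f\big(0.4083-h(f)\big)\ge0.01138+0.0051\xi-0.04\xi^2.$$
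The second bound exceeds the first, because $0.00007+0.0051\xi+0.4\xi^2$ has negative discriminant. Therefore $L\le0.4083$.

### D.2 The upper bound

Define the *charge rate* $\pi$ to equal $h$ on $[0,0.56]$, and to be linear on $[0.56,1]$ with $\pi(1)=L$. Then $h\le\pi\le L$. Put
$$D(s)=L-(1-s)\pi(1-s),$$
and note that $D(s)\ge Ls$.

**Lemma 5.** *For every $r>1$ and $s\in[0,1]$, there are $\gamma\ge0$ and $\mu>0$ such that*
$$\mu\big(1+K_{r,\gamma}(f)\big)\le\pi(f)\quad\text{for all }f\in[0,1],\tag{10}$$
$$\ln r\le\mu\big(r-(1+\gamma)s\big)+D(s).\tag{11}$$

We first deduce the upper bound. Let $(x,p)$ be an equilibrium outcome and $y$ a feasible allocation with positive NSW. Define
$$r_i=\frac{v_i(y_i)}{v_i(x_i)},\qquad o_{ik}=\sum_jp_jx_{kj}y_{ij},\qquad f_k=1-\frac{o_{kk}}{B_k}.$$
Feasibility of $y$ gives $\sum_{i\ne k}o_{ik}\le f_kB_k$.

Suppose $r_i>1$. Lemma 2 applies to $y_i$ for every $r\in(1,r_i)$, so by continuity (2) holds at $r=r_i$. Combining it with Lemma 5 for $s=1-f_i$ gives
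$$B_i\ln r_i\le\sum_{k\ne i}\pi(f_k)\,o_{ik}+B_i\big(L-f_i\pi(f_i)\big).$$
This also holds when $r_i\le1$, since the right side is nonnegative. When we sum over $i$, the charges total at most $\sum_kB_kf_k\pi(f_k)$. Hence $\sum_iB_i\ln r_i\le LB$, as required.

*Proof of Lemma 5.* Write $k_\gamma=(1-\gamma)^2/(4(r-1))$ and $\bar\mu=(\ln r)/r\le1/e$. Call $(\gamma,\mu)$ *admissible* if
$$0\le\gamma<1,\qquad 0<\mu\le\bar\mu,\qquad\mu(1+k_\gamma)\le L,$$
and either $\gamma\ge0.109$ or $r\le2.82$.

**Admissible pairs satisfy (10).** Taking $a=1/r$ in the definition of $h$ gives $\mu(1+f/(4r))\le h(f)\le\pi(f)$. It remains to bound the convex function
$$\chi(f)=\mu\Big(1+\frac{(f-\gamma)_+^2}{4f(r-1)}\Big).$$
We have $\chi(0)=\mu\le1/e$ and $\chi(1)\le L$. We claim that $\chi(0.56)<0.3867$.

If $\gamma\ge0.109$, then $\chi(0.56)=(1-\zeta)\mu+\zeta\chi(1)$, where
$$\zeta=\frac{(0.56-\gamma)_+^2}{0.56(1-\gamma)^2}<0.46.$$
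So $\chi(0.56)\le0.54/e+0.46L<0.3867$.

If $\gamma<0.109$ and $r\le2.82$, then
$$\frac{\chi(0.56)}{\chi(1)}=1-\frac{0.44\,(1-\gamma^2/0.56)}{4(r-1)+(1-\gamma)^2}\le1-\frac{0.44}{8.28}.$$
Here we used $8.28(1-\gamma^2/0.56)\ge7.28+(1-\gamma)^2$, which holds for $0\le\gamma\le0.12$. Again $\chi(0.56)<0.3867$.

The linear lower bound in (9) exceeds $0.3868$ at $f=0.56$. By convexity, $\chi$ lies below that line on $[0,0.56]$, and below the linear piece of $\pi$ on $[0.56,1]$. This proves (10).

We now find an admissible pair satisfying (11). When $\mu=\bar\mu$, inequality (11) reduces to
$$\bar\mu(1+\gamma)s\le D(s).\tag{12}$$
In particular, it holds if $\bar\mu(1+\gamma)\le L$.

**Case 1: $r\le2$ or $r\ge2.82$.** Take $\mu=\bar\mu$.

If $r\le2$, write $r=g(c)$ with $1/2<c\le1+1/\sqrt2$, and take $\gamma=1/(4c-1)$. By (3), $k_\gamma=\gamma$. By the properties of $g$ in Section 5,
$$\bar\mu(1+\gamma)=\frac{\ln g(c)}c\le\frac{\ln2}{1+1/\sqrt2}<0.407.$$

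If $r\ge2.82$, take $\gamma=0.109$. Both $\gamma$ and $k_\gamma$ are below $0.1091$, and $1.1091/e<0.4081$.

In both situations the pair is admissible and (12) holds.

**Case 2: $2\le r\le2.82$ and $s\le0.44$.** By (9), $h(0.56)<0.3877$. Hence
$$D(s)=s\Big(L+(1-s)\frac{L-h(0.56)}{0.44}\Big)\ge0.434\,s.$$
Take $\mu=\bar\mu$ and $\gamma=0.434/\bar\mu-1\in(0,1)$, so that (12) holds. The condition $\bar\mu(1+k_\gamma)\le L$ rearranges to
$$\ln r+\frac{0.434^2\,r}{4\ln r}\le0.434+L(r-1).$$
It therefore suffices to show that
$$\Phi(r)=0.434+0.4081(r-1)-\ln r-0.0471\frac r{\ln r}$$
is positive on $[2,2.82]$. This function is convex there, because $0.0471\,r(2-\ln r)\le0.0471e<(\ln2)^3$. Also $\Phi(2.4)>0.0007$ and $-0.001<\Phi'(2.4)<0$. Its tangent at $2.4$ is thus positive on the whole interval.

**Case 3: $2\le r\le2.82$ and $s\ge0.44$.** Let $\mu_\gamma=L/(1+k_\gamma)$, which increases to $L$ as $\gamma$ goes from 0 to 1. If $\mu_0\ge\bar\mu$, then $(0,\bar\mu)$ is admissible and satisfies (12). Otherwise, choose $\gamma_1\in(0,1)$ with $\mu_{\gamma_1}=\bar\mu$. Every pair $(\gamma,\mu_\gamma)$ with $0\le\gamma\le\gamma_1$ is then admissible.

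For $\sigma\in[0,1]$, define
$$F_\gamma(\sigma)=\mu_\gamma\big(r-(1+\gamma)\sigma\big)+L-(1-\sigma)h(1-\sigma)-\ln r.$$
This is concave in $\sigma$. Since $\pi(1-s)=h(1-s)$, we need some $\gamma\in[0,\gamma_1]$ with $F_\gamma(s)\ge0$.

Let $M=M(\sigma)$ be the positive root of
$$M^2+(2\sigma-r)M=(r-1)\sigma^2,$$
and put $\Gamma(\sigma)=1-2\sigma(r-1)/M$. The function $\Gamma$ is continuous, with $\Gamma(0)=1$ and $\Gamma(1)=-1$.

For $\gamma=\Gamma(\sigma)$, the quadratic gives $r-(1+\gamma)\sigma=M(1+k_\gamma)$. With $c=M+\sigma$ and $f=1-\sigma$, it also gives $c\ge r-\sigma\ge1$ and $r=c^2/(c-f(1-f))$. The definition of $L$ now yields
$$F_{\Gamma(\sigma)}(\sigma)=L(c+f)-fh(f)-\ln r\ge0.\tag{13}$$

There are three possibilities.

- If $\Gamma(s)\in[0,\gamma_1]$, then (13) finishes the proof.
- If $\Gamma(s)>\gamma_1$, choose $\sigma>s$ with $\Gamma(\sigma)=\gamma_1$. Then $F_{\gamma_1}(\sigma)\ge0$ and $F_{\gamma_1}(0)=L-h(1)>0$. Concavity gives $F_{\gamma_1}(s)\ge0$.
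- If $\Gamma(s)<0$, choose $\sigma<s$ with $\Gamma(\sigma)=0$. Then $F_0(\sigma)\ge0$, and
$$F_0(1)=L\frac{(2r-1)^2}{4r-3}-\ln r\ge L\Big(r-\frac14\Big)-\ln r\ge1+\ln L-\frac L4>0.$$
Concavity gives $F_0(s)\ge0$. ∎

### D.3 The lower bound

Let $(c,f)$ attain the maximum defining $L$, and let $a$ attain $h(f)$. Since $h(f)<L$,
$$\ln g(c)\ge\ln\frac{c^2}{c-f(1-f)}\ge Lc.$$
As $L>1/e$, this forces $0<f<1$. The estimate in Case 1 also gives $c>1.7$. Set
$$s=1-f,\qquad M=c-s,\qquad w=\frac{af}2,\qquad\beta=w(2+w).$$
Then $\beta\le f+1/4<M$ and $\beta\ln(1/a)=fh(f)$.

**The market.** There are $N$ copies of the following block, each with its own goods $A,Z,Z',G,H$. Here $\eta>0$ is small.

| Buyer | Budget | Listed goods | Spending |
|---|---|---|---|
| keeper | $1$ | $A,Z$ | $s$ on $A$, and $f$ on $Z$ |
| broker | $\beta$ | $A,Z'$ | $w$ on $A$, and $w(1+w)$ on $Z'$ |
| filler | $M-\beta$ | $A,G,H$ | $M-\beta-\eta$ on $G$, and $\eta$ on $H$ |

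One more buyer, the *outsider*, has a large budget $W$. He spends $W-\eta$ and $\eta$ on two further goods $G_0$ and $H_0$. He lists these two goods and every copy of $Z$ and $Z'$.

Let $p_j$ be the total spending on good $j$. Each buyer reports $\sum_jp_jx_j$, summed over his listed goods. Then $p$ is the unique equilibrium price vector. The allocation is also unique: the outsider must buy all of $G_0$ and $H_0$, which exhausts his budget and forces the spending in the table.

**True values.** Each filler values only his own $H$, and the outsider values only $H_0$. They receive these goods in full, so they cannot gain by deviating.

For a keeper or broker $i$, define a set of goods $S$, a set of buyers $T$, a good $Y$ and a number $m$ within his block:

| $i$ | $S$ | $T$ | $Y$ | $m$ |
|---|---|---|---|---|
| keeper | $A,Z',G,H$ | broker, filler | $Z$ | $1+s/M$ |
| broker | $A,Z$ | keeper | $Z'$ | $1+w$ |

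Let $m_0=1+p_Y/W$, and take $W$ large enough that $m_0\le m$. Buyer $i$ values each $j\in S$ at $mp_j$, values $Y$ at $m_0p_Y$, and values nothing else.

Call his true value minus his spending his *surplus*. He always spends his whole budget, so it suffices to show that no report raises his surplus. Writing $B_T=\sum_{k\in T}B_k$, his current surplus is
$$B_T(m-1)^2+W(m_0-1)^2.\tag{14}$$

**No profitable deviation.** Consider any market equilibrium after $i$ changes his report, with prices $q_j=\rho_jp_j$. All $\rho_j$ are positive, since every good is listed by someone else. For $k\ne i$, let $\tau_k$ be the least $\rho_j$ on $k$'s list. Buyer $k$ buys only listed goods with $\rho_j=\tau_k$, and his bundle costs $B_k/\tau_k$ at the old prices $p$.

In every other block, all $\rho_j\ge1$. To see this, let $X$ be the set of that block's goods with the least $\rho_j$. The original holders of $X$ now spend their whole budgets on $X$, so its total price has not fallen.

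For $j\in S$, put $\omega_j=(m-\rho_j)_+$. The surplus of $i$ from good $j$ is at most $p_j\omega_j$ times the fraction of $j$ not bought by $T$. The goods in $S$ have total old price $mB_T$. Since everyone in $T$ lists $A$, we can divide $S$ fractionally among $T$ so that each $k$ is assigned listed goods of old price $mB_k$. Thus
$$\sum_{j\in S}p_j\omega_j\le\sum_{k\in T}mB_k(m-\tau_k)_+.$$
Subtracting the purchases of $T$, the surplus from $S$ is at most
$$\sum_{k\in T}B_k\Big(m-\frac1{\tau_k}\Big)(m-\tau_k)_+\le B_T(m-1)^2,\tag{15}$$
where we used $\tau+1/\tau\ge2$.

Let $\tau_0$ be the outsider's least ratio. If $\tau_0\ge1$, then $\rho_Y\ge1$. The surplus from $Y$ is then at most $p_Y(m_0-1)=W(m_0-1)^2$, so the total is at most (14).

If $\tau_0<1$, the outsider buys nothing in other blocks, so he buys only within $S\cup\{Y,G_0,H_0\}$. Put $\omega_j=(m_0-\rho_j)_+$ on $\{Y,G_0,H_0\}$. He lists these three goods, and their total old price is $m_0W$. Every good he buys has $\omega_j\ge m_0-\tau_0$, because $m\ge m_0$. Including him and these goods in the argument for (15) therefore adds at most
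$$W\Big(m_0-\frac1{\tau_0}\Big)(m_0-\tau_0)\le W(m_0-1)^2.$$
The total is again at most (14). The reports form a Nash equilibrium under every selection rule.

**The welfare ratio.** In each block, give $A,Z',G$ to the keeper, $Z$ to the broker and $H$ to the filler. Give the outsider his own two goods. The values of the fillers and the outsider do not change. As $\eta\to0$ and $W\to\infty$, the keeper's and the broker's values are multiplied, respectively, by
$$\frac{(1+s/M)(M+s)}{(1+s/M)s+f}=\frac{c^2}{c-f(1-f)}\qquad\text{and}\qquad\frac{(1+w)f}{2w(1+w)}=\frac1a.$$
Each block has total budget $1+M=c+f$. Letting $N/W\to\infty$ as well, the logarithm of the NSW ratio tends to
$$\frac{\ln\dfrac{c^2}{c-f(1-f)}+\beta\ln\dfrac1a}{c+f}=L.$$
This matches the upper bound and completes the proof of Theorem 3. ∎
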